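# Sequential design in regression over convex classes: the threshold $n^{-1/4}$ and the maximal gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a sequential choice of design points (active learning) can improve the minimax $\mathbb L_2$-rate in nonparametric regression. The function class is any uniformly bounded convex set satisfying a weak discretization condition. If some sequential strategy attains the rate $n^{-\alpha}$ with $1/4\le\alpha\le 1/2$, then independent sampling from one fixed distribution attains it too, up to a logarithmic factor. For slower rates, independent sampling attains the exponent $\alpha/(2-4\alpha)$ if $1/6\le\alpha\le1/4$, and $\alpha/(1+2\alpha)$ if $\alpha\le 1/6$. These exponents are sharp. For every $\alpha<1/4$ we exhibit a Sobolev-type ball with a mixed norm on which no non-sequential design does better.

*AMS subject classification:* 62G08, 62L05, 62K05.

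*Keywords:* sequential design, active learning, minimax risk, convex class, metric entropy, mixed norm.

## 1. Introduction

Let $(\mathcal X,\mu)$ be a probability space and let $\mathbb F$ be a convex set of measurable functions $f:\mathcal X\to[-1,1]$. We consider the regression model
$$
Y_t=f(X_t)+\xi_t,\qquad t=1,\dots,n,\qquad f\in\mathbb F, \tag{1.1}
$$
where the $\xi_t$ are independent standard normal variables. The points $X_t$ are chosen by the statistician, who may use a random element $U$ independent of the noise. We distinguish three kinds of design.

- A design is *sequential* if $X_t$ is a measurable function of $U,Y_1,\dots,Y_{t-1}$.
- It is *non-sequential* if $X_1,\dots,X_n$ are functions of $U$ alone.
- It is *i.i.d. with law $\nu$* if, moreover, the $X_t$ are independent with common law $\nu$.

Write $\|\cdot\|$ for the norm of $\mathbb L_2(\mu)$ and $\|f\|_\infty=\sup_x|f(x)|$. The maximal risk of an estimator $\hat f$ is $\sup_{f\in\mathbb F}(\mathbb E_f\|\hat f-f\|^2)^{1/2}$. Its infimum over all estimators and all designs of a given kind defines the minimax risks
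$$
\phi_n^{\rm seq}(\mathbb F)\le\phi_n^{\rm ns}(\mathbb F)\le\phi_n(\mathbb F,\nu).
$$
We ask when the first of these can be polynomially smaller than the second, and by how much.

### 1.1. Sequential versus non-sequential designs. Known results

The question has been answered for particular classes. Sequential design does not improve the $\mathbb L_2$-rate on Hölder balls, Castro, Willett and Nowak (2005). It gives no polynomial gain on Hölder and Besov balls under locally uniform loss, Bull (2013), or in sparse linear regression, Arias-Castro, Candès and Davenport (2013).

Polynomial gains are known for functions with jumps along a boundary, Korostelev (1999), Hall and Molchanov (2003), Castro, Willett and Nowak (2005), and for the "detectable" functions of Bull (2013). These classes are not convex. For general classes, the minimax risk under a *prescribed* design is described by metric entropy, Yang and Barron (1999), Prasadan and Neykov (2024). That theory does not compare designs.

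In numerical analysis the corresponding question for convex classes is called the adaption problem, see Novak (1996). With exact data and deterministic algorithms, adaption gains at most a constant factor on convex symmetric classes, Bakhvalov (1971), Gal and Micchelli (1980). Heinrich (2024) showed that this fails for randomized algorithms. Krieg, Novak and Ullrich (2026) found the largest gain, up to logarithms, for arbitrary exact linear measurements. For noisy data, Plaskota (1996) observed that a sequential design can beat all deterministic fixed designs by using the noise as a source of randomness. Our definitions exclude this effect, since every design may be randomized.

We know of no earlier result that rules out a gain in the model (1.1) for general convex classes, or that identifies the largest possible gain.

### 1.2. Objectives

For $\alpha\in(0,1/2]$ set
$$
\psi(\alpha)=
\begin{cases}
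\alpha, & 1/4\le\alpha\le1/2,\\[1mm]
\dfrac{\alpha}{2-4\alpha}, & 1/6\le\alpha\le 1/4,\\[3mm]
\dfrac{\alpha}{1+2\alpha}, & 0<\alpha\le1/6.
\end{cases}
$$
Our first objective is to show that the sequential rate $n^{-\alpha}$ always implies the i.i.d. rate $n^{-\psi(\alpha)}$, up to a logarithmic factor. Our second objective is to show that $\psi$ cannot be improved. It follows that $n^{-1/4}$ is the exact threshold for a polynomial gain on convex classes.

### 1.3. Assumption on the class $\mathbb F$

We do not assume that $\mathbb F$ is symmetric. Besides convexity and boundedness we need only the following condition.

**Assumption 1.** *There is $L\ge1$ with the following property. For every $\eta\in(0,1/2]$ there exist a measurable partition $A_1,\dots,A_m$ of $\mathcal X$ with $m\le\eta^{-L}$ and probability measures $Q_1,\dots,Q_m$ on $\mathcal X$ such that, for all $f\in\mathbb F$, the step function $\Pi f=\sum_i\big(\int f\,dQ_i\big)1_{A_i}$ satisfies*
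$$
\|f-\Pi f\|\le\eta,\qquad \inf_{f'\in\mathbb F}\|f'-\Pi f\|_\infty\le\eta .
$$

The assumption holds in each of the following cases, with a partition into small cubes.

(a) $\mathcal X=[0,1]^d$, $\mu$ is arbitrary, and $\mathbb F$ is bounded in a Hölder space of some positive order. Take Dirac masses for the $Q_i$.

(b) $\mathcal X=[0,1]^d$, $\mu$ is uniform, and $\mathbb F$ consists of all coordinatewise increasing functions with values in $[-1,1]$. Take $Q_i$ uniform on $A_i$. Then $\Pi f\in\mathbb F$.

(c) $\mathcal X$ is the torus $\mathbb T^d$, $\mu$ is uniform, $\sup_{f\in\mathbb F}\|f(\cdot+u)-f\|=O(|u|^\gamma)$ for some $\gamma>0$, and $\mathbb F$ contains the local averages $f_h=h^{-d}\int_{[0,h]^d}f(\cdot+u)\,du$ of its elements. Choose $h$ so that $\|f-f_h\|\le\eta/2$ on $\mathbb F$. Since $f_h$ is $(2d/h)$-Lipschitz, we can take cubes of side at most $\eta h/(4d)$, points $z_i\in A_i$, and $Q_i$ uniform on $z_i+[0,h]^d$.

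Case (c) covers the functions bounded by one in periodic Sobolev, Besov and anisotropic Nikol'skii balls, continuous or not.

## 2. Main results

### 2.1. Entropy bounds for the optimal design

A set is called *$r$-separated* if its distinct elements are at $\|\cdot\|$-distance at least $r$. Define
$$
D(r)=\sup\Big\{\frac{\ln|T|}{\operatorname{diam}_\infty(T)^2}:\ T\subset\mathbb F\text{ is finite and $r$-separated},\ |T|\ge2\Big\},
$$
where $\operatorname{diam}_\infty$ is the diameter in $\|\cdot\|_\infty$ and $\sup\emptyset=0$. The function $D$ is non-increasing, and it is finite under Assumption 1. For $r\in(0,1)$ put
$$
\Phi(r)=\min\Big\{\sup_{r^2\le u\le r}(u/r)^4D(u),\ \ r^{-2}D(r)\Big\}.
$$
Note that $\Phi(r)\ge D(r)$. Finally, let $\mathcal R=\{e^{-1},e^{-2},\dots\}$.

**Theorem 1.** *Let Assumption 1 hold.*

*(i) If $n<D(r)/3$, then $\phi_n^{\rm seq}(\mathbb F)\ge r/4$.*

*(ii) There exist a probability measure $\nu$ on $\mathcal X$ and a constant $C_L$, depending only on $L$, such that for every $r\in\mathcal R$*
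$$
\phi_n(\mathbb F,\nu)\le C_L\,r\ln^{3/2}(1/r)\qquad\text{whenever}\qquad n\ge C_L\,[1+\Phi(r)]\ln^{17}(1/r).
$$

Assertion (i) is the usual Fano bound. It uses only sets of functions that are close to each other at every point, so that the choice of design is irrelevant. Assertion (ii) says that on a convex class such sets also control the risk from above, provided that finer scales $u\le r$ are taken into account with the weight $(u/r)^4$.

### 2.2. Some consequences of Theorem 1

**Theorem 2.** *Let Assumption 1 hold and let $\nu$ be the measure of Theorem 1. If $\phi_n^{\rm seq}(\mathbb F)=O(n^{-\alpha})$ for some $\alpha\in(0,1/2]$, then*
$$
\phi_n(\mathbb F,\nu)=O\big(n^{-\psi(\alpha)}\ln^{10}n\big).
$$

The measure $\nu$ depends neither on $n$ nor on $\alpha$. The proof also identifies the rate above the threshold. If $D(u)\asymp u^{-a}$ as $u\to0$, with $2\le a\le4$, then all three minimax risks are of order $n^{-1/a}$ up to logarithmic factors.

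The exponent $\alpha/(1+2\alpha)$ can be deduced from Fano's inequality and Yang and Barron (1999). The new content of Theorem 2 is the range $\alpha>1/6$.

Convexity cannot be dropped. For indicators of subgraphs of Lipschitz functions in the unit square, the non-sequential rate is $n^{-1/4}$ and the sequential rate is $n^{-1/2}$, up to logarithms; see Korostelev (1999).

### 2.3. Classes with mixed norms

Let $\mathcal X=\mathbb T^d$, $d\ge2$, with the uniform measure $\mu$. We identify functions on $\mathbb T^d$ with periodic functions of $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ and write $|\cdot|$ for the maximum norm. Fix $p\in[1,2)$ and $\beta\in(0,1]$.

**Definition 1.** The class $\mathbb W(p,\beta)$ consists of the Borel functions $f:\mathbb T^d\to[-1,1]$ for which there is $g:\mathbb T\to[0,\infty]$ with $\int_0^1g^p\le1$ such that, for all $x\le x'$ and all $y,y'$,
$$
|f(x',y)-f(x,y)|\le\int_x^{x'}g,\qquad |f(x,y')-f(x,y)|\le g(x)\,|y-y'|^\beta .
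$$

For $\beta=1$ this is a Sobolev condition with a mixed norm: $\sup_y|\nabla f(\cdot,y)|$ lies in a ball of $\mathbb L_p$. The class is convex, symmetric and stable under local averaging. Moreover, $\|f(\cdot+u)-f\|^2\le4|u|^\beta$ for $|u|\le1$. Hence Assumption 1 holds by (c).

Set
$$
q=\frac{d-1}{\beta},\qquad \varkappa=3-\frac2p,\qquad
a=2+\max\Big\{1+q,\frac{2(q-1)}{\varkappa}\Big\},\qquad
b=2+\max\Big\{1+q,\frac{2q}{\varkappa}\Big\}.
$$

**Theorem 3.** *Let $\mathbb W=\mathbb W(p,\beta)$. There are $c,C>0$, depending only on $d,p,\beta$, such that for all $n\ge2$*
$$
c\,n^{-1/a}\le\phi_n^{\rm seq}(\mathbb W)\le Cn^{-1/a}\ln n,\qquad
c\,n^{-1/b}\le\phi_n^{\rm ns}(\mathbb W)\le\phi_n(\mathbb W,\mu)\le Cn^{-1/b}\ln n .
$$

For $p=1$ we have $a=\max\{3+q,2q\}$ and $b=2+2q$, which means that $1/b=\psi(1/a)$. When $d=2$ and $\beta$ runs over $(0,1]$, the number $1/a$ takes every value in $(0,1/4]$. Since $\psi$ is continuous, we obtain the following statement.

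**Corollary 1.** *For no $\alpha<1/4$ can the exponent $\psi(\alpha)$ in Theorem 2 be increased. This remains true if $\mathbb F$ is required to be symmetric and all non-sequential designs are allowed.*

For example, if $d=4$ and $p=\beta=1$, the two rates are $n^{-1/6}$ and $n^{-1/8}$. A polynomial gain occurs on $\mathbb W(p,\beta)$ exactly when $p<2(1+q)/(3+q)$. For $p>1$ the class is bounded in a Hölder space, so the gain does not rely on discontinuities.

**Discussion.** The extremal functions of $\mathbb W$ oscillate on a thin strip whose position is unknown. A sequential design can locate the strip at low cost and then concentrate on it. Heinrich (2024) uses a similar mechanism, with rows of a matrix, for exact data. Theorem 1 limits this effect: a convex class that contains every single strip also contains averages over many strips, and these are hard for every design.

The measure $\nu$ and the estimator in Theorem 1 depend on $\mathbb F$, and we make no claim about computing them. The logarithmic powers have not been optimized. We do not know whether Assumption 1 can be removed, and we do not treat losses other than $\mathbb L_2$.

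## 3. Proofs

### 3.1. Proof of Theorem 1

The upper bound rests on two finite-dimensional propositions, proved in Sections 3.1.2 and 3.1.3. Throughout Section 3.1, the letters $c,C,c_0,C_1,\dots$ denote absolute positive constants.

For $w\in[0,\infty)^m$ and $\theta\in\mathbb R^m$ put $\|\theta\|_w^2=\sum_iw_i\theta_i^2$. We fix a probability vector $(\mu_1,\dots,\mu_m)$ and write $\|\theta\|^2=\sum_i\mu_i\theta_i^2$. Diameters with respect to $\|\cdot\|$, $\|\cdot\|_w$ and the maximum norm are denoted by $\operatorname{diam}$, $\operatorname{diam}_w$ and $\operatorname{diam}_\infty$.

Let $K\subset[-1,1]^m$ be convex and compact, and define $D_K$ in the same way as $D$, with $K$ in place of $\mathbb F$. Fix
$$
\varepsilon\in(0,1/4],\qquad \lambda\ge\max\{3,\ln(m/\varepsilon)\}.
$$
For an integer $k\ge1$, a *$k$-configuration* is a set of $2^k$ points of $K$ whose mutual $\|\cdot\|$-distances lie in $[\varepsilon,4\varepsilon]$.

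**Proposition 1.** *Let $\delta\in[\varepsilon,1]$. Suppose that for every probability vector $w$ there is a $k$-configuration $T$ with $\operatorname{diam}_w(T)\le\delta$. Then there is $u\in[c\,\varepsilon\delta\lambda^{-3/2},4\varepsilon]$ such that*
$$
(u/\varepsilon)^4D_K(u)\ge c\,\lambda^{-12}k\,\delta^{-2}.
$$

For the second proposition, let $w\in[0,\infty)^m$ satisfy $\sum_iw_i\le1$. Let $G=(G_1,\dots,G_m)$ be unknown probability measures on $[-1,1]$ whose vector of means $\theta$ belongs to $K$. We observe independent pairs $(I_t,Y_t)$, $t\le n$. With probability $w_i$ we have $I_t=i$, and then $Y_t$ has law $G_i*\mathcal N(0,1)$. With the remaining probability, $(I_t,Y_t)=(0,0)$.

**Proposition 2.** *Let $N\ge1$ be an integer. Suppose that for every $o\in K$ and every integer $j\ge1$ the set*
$$
E(o,j)=\{\theta\in K:\ N\|\theta-o\|_w^2\le16j\}
$$
*is a union of at most $e^{j-1}$ sets of diameter at most $4\varepsilon$. If $n\ge4\lambda N$, then*
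$$
\inf_{\hat\theta}\sup_G\mathbb E_G\|\hat\theta-\theta\|^2\le80\lambda\varepsilon^2 .
$$

#### 3.1.1. Proof of the theorem

$1^0$. *Lower bound.* Choose an $r$-separated set $T\subset\mathbb F$ with $M=|T|\ge2$ and $\ln M>3n\operatorname{diam}_\infty(T)^2$. Fix $f_0\in T$. For any sequential design and any $f\in T$,
$$
\mathrm{KL}(\mathbb P_f,\mathbb P_{f_0})=\tfrac12\,\mathbb E_f\sum_{t\le n}(f-f_0)^2(X_t)<\tfrac16\ln M .
$$
Suppose that $\hat f$ has maximal risk less than $r/4$. The events $B_f=\{\|\hat f-f\|<r/2\}$, $f\in T$, are disjoint, and $\mathbb P_f(B_f)>3/4$. By data processing and convexity, the average of the above divergences is at least the divergence between the Bernoulli laws with parameters $3/4$ and $1/M$.

The latter exceeds $0.13$ if $M=2$, and exceeds $\frac34\ln M-0.57$ if $M\ge3$. In both cases it exceeds $\frac16\ln M$. This contradiction proves (i).

$2^0$. *Discretization.* Fix $r\in\mathcal R$ and apply Assumption 1 with $\eta=r^2/4$. Put $\mu_i=\mu(A_i)$, and let $K$ be the closure of $\{(\int f\,dQ_i)_{i\le m}:f\in\mathbb F\}$.

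For each $\theta\in K$, some function in $\mathbb F$ is within $2\eta$ of $\sum_i\theta_i1_{A_i}$ in $\|\cdot\|_\infty$. If $u\ge r^2$, a $2u$-separated set $T\subset K$ therefore yields a $u$-separated subset of $\mathbb F$ of the same cardinality. Its uniform diameter is at most $\operatorname{diam}_\infty(T)+u\le2\operatorname{diam}_\infty(T)$. Hence
$$
D_K(2u)\le4D(u),\qquad u\ge r^2. \tag{3.1}
$$

Set $\lambda=3+\ln(m/r)$, so that $\ln(1/r)\le\lambda\le CL\ln(1/r)$. Set $\varepsilon=C_1\lambda r$, where $C_1\ge2$ is so large that $c\,\varepsilon^2\lambda^{-3/2}\ge2r^2$ for the constant $c$ of Proposition 1.

We shall construct a probability measure $\nu_r$ for each $r\in\mathcal R$ and take
$$
\nu=\sum_{r\in\mathcal R}p_r\nu_r,\qquad p_r=\frac1{\ln(1/r)\,[1+\ln(1/r)]}.
$$
Note that $\sum_rp_r=1$ and $p_r\ge(2\lambda^2)^{-1}$. If $\varepsilon>1/4$, the zero estimator satisfies the required bound, and we put $\nu_r=\mu$. From now on $\varepsilon\le1/4$.

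$3^0$. *One design for each $k$.* Let $n_*=C_2\lambda^{12}[1+\Phi(r)]$ with $C_2$ sufficiently large. We claim that for every $k\ge1$ there is a probability vector $w^{(k)}$ such that
$$
\operatorname{diam}_{w^{(k)}}(T)^2>k/n_*\qquad\text{for all $k$-configurations }T. \tag{3.2}
$$

Suppose not, and put $\delta^2=k/n_*$. Then every $w$ admits a $k$-configuration with $\operatorname{diam}_w\le\delta$. The choice $w=(\mu_i)$ shows that $\delta\ge\varepsilon$. Any configuration is $2r$-separated and has $\operatorname{diam}_\infty\le2$. So (3.1) gives $k\le24D(r)$, and consequently
$$
n_*=k\delta^{-2}\le24\,r^{-2}D(r). \tag{3.3}
$$
If $\delta>1$, then $n_*<k\le24\Phi(r)$, which is impossible.

If $\delta\le1$, Proposition 1 gives $u\in[2r^2,4\varepsilon]$ with $n_*\le C\lambda^{12}(u/\varepsilon)^4D_K(u)$. Put $u'=\min\{u/2,r\}\in[r^2,r]$. Then $u/\varepsilon\le4u'/r$, and $D_K(u)\le4D(u')$ by (3.1). Thus
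$$
n_*\le C\lambda^{12}(u'/r)^4D(u').
$$
Together with (3.3) this gives $n_*\le C\lambda^{12}\Phi(r)$, which is impossible for large $C_2$. The claim is proved.

$4^0$. *The measure $\nu_r$.* By comparison of volumes, a configuration has at most $9^m$ points. So $k$-configurations exist only for $k<4m$. Let $\bar w$ be the average of the $w^{(k)}$ over the powers of two $k=1,2,4,\dots$ smaller than $4m$. There are at most $3\lambda$ of them. Put
$$
\nu_r=\sum_i\bar w_iQ_i,\qquad w=p_r\bar w .
$$
By (3.2), whenever $k$ is a power of two, every $k$-configuration $T$ satisfies
$$
\operatorname{diam}_w(T)^2>\frac{k}{6\lambda^3n_*}. \tag{3.4}
$$

$5^0$. *The hypothesis of Proposition 2.* Let $N=\lceil1536\lambda^4n_*\rceil$. Fix $o$ and $j$, and write $E=E(o,j)$. Let $k\ge1$ be the smallest power of two with $k\ge j/(4\lambda)$. Then
$$
\operatorname{diam}_w(E)^2\le\frac{64j}N\le\frac{256\lambda k}N\le\frac k{6\lambda^3n_*}.
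$$
By (3.4), the convex set $E$ contains no $k$-configuration. If $k=1$, this implies $\operatorname{diam}(E)\le\varepsilon$, and one set suffices.

Let $k\ge2$, so that $k<j/(2\lambda)$. Consider $E'\subset E$ with $\operatorname{diam}(E')\le\Delta$, where $\Delta\ge4\varepsilon$. Shrink $E'$ towards one of its points by the factor $4\varepsilon/\Delta$. The image lies in $E$ and has diameter at most $4\varepsilon$. Hence a maximal $\varepsilon$-separated subset of the image has fewer than $2^k$ points. Scaling back, we see that $E'$ is a union of at most $2^k$ sets of diameter at most $\Delta/2$.

Start with $\Delta=2$ and repeat this at most $\log_2(1/\varepsilon)$ times. We obtain a covering of $E$ by sets of diameter at most $4\varepsilon$, whose number is at most
$$
\varepsilon^{-k}\le e^{k\lambda}\le e^{j/2}\le e^{j-1}.
$$

$6^0$. *Conclusion.* Let the $X_t$ be i.i.d. with law $\nu$. Since $\sum_iw_iQ_i\le\nu$, we can attach to $X_t$ the label $I_t=i$ with probability $w_i(dQ_i/d\nu)(X_t)$, and discard the observation with the remaining probability. This produces the model of Proposition 2, with $G_i$ the law of $f$ under $Q_i$.

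For $n\ge4\lambda N$, estimators of the form $\sum_i\hat\theta_i1_{A_i}$ therefore give
$$
\phi_n(\mathbb F,\nu)\le9\varepsilon\sqrt\lambda+\eta\le Cr\lambda^{3/2}.
$$
Since $4\lambda N\le C\lambda^{17}[1+\Phi(r)]$, assertion (ii) follows. ∎

#### 3.1.2. Proof of Proposition 1

**Preliminaries.** Let $\zeta$ be a standard Gaussian vector in $\mathbb R^m$, and write $\langle\theta,\zeta\rangle=\sum_i\sqrt{\mu_i}\,\theta_i\zeta_i$. For a finite set $T$, let $M(T,u)$ be the largest cardinality of a $u$-separated subset. The inequalities of Sudakov and Dudley, see Ledoux and Talagrand (1991), state that
$$
c\sup_{u>0}u\sqrt{\ln M(T,u)}\le\mathbb E\max_{\theta\in T}\langle\theta,\zeta\rangle\le C\int_0^{\operatorname{diam}T}\sqrt{\ln M(T,u)}\,du. \tag{3.5}
$$

Put $\rho=1/\lambda$ and $P\chi(x)=\mathbb E\chi(\rho x+\sqrt{1-\rho^2}\,\zeta)$. The hypercontractive inequality of Nelson (1973) gives, for norms taken with respect to the law of $\zeta$,
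$$
\|P\chi\|_{\mathbb L_{1+\lambda}}\le\|\chi\|_{\mathbb L_{1+1/\lambda}}. \tag{3.6}
$$

If $W_1,\dots,W_S$ are independent random vectors in $[0,4]^m$, then
$$
\mathbb E\max_i\sum_sW_{s,i}\le4\ln m+2\max_i\sum_s\mathbb EW_{s,i}. \tag{3.7}
$$
Indeed, $e^x\le1+2x$ on $[0,1]$, so $\mathbb E\exp(\sum_sW_{s,i}/4)\le\exp(\sum_s\mathbb EW_{s,i}/2)$. It remains to sum over $i$ and use Jensen's inequality.

Finally, let $W_1,\dots,W_j$ be i.i.d. vectors in $[-\Lambda,\Lambda]^m$ with $\max_i\mathbb EW_{1,i}^2\le\tau^2$. Bernstein's inequality and the union bound give
$$
\mathbb E\max_i\Big|j^{-1}\sum_{t\le j}W_{t,i}-\mathbb EW_{1,i}\Big|\le C\big(\tau\sqrt{\lambda/j}+\Lambda\lambda/j\big). \tag{3.8}
$$

$1^0$. *A family of configurations that is small, on average, at every coordinate.* For each $k$-configuration $T$, fix a point $o_T\in T$. Let $\theta_T(\zeta)$ be the almost surely unique maximizer of $\langle\theta,\zeta\rangle$ over $T$. Set
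$$
\chi_{T,i}(\zeta)=(\theta_T(\zeta)-o_T)_i^2\in[0,4],\qquad v_i(T)=\mathbb E\chi_{T,i}(\zeta).
$$
By hypothesis, every probability vector $w$ admits $T$ with $\sum_iw_iv_i(T)\le\delta^2$. Hence the convex hull of the vectors $v(T)$ meets $\{v:\max_iv_i<2\delta^2\}$. Otherwise a separating hyperplane would give a probability vector $w$ with $\sum_iw_iv_i(T)\ge2\delta^2$ for all $T$.

So there is a finitely supported random configuration $T$ with $\max_i\mathbb Ev_i(T)\le2\delta^2$. Let $S=\lceil\lambda\delta^{-2}\rceil$ and apply (3.7) to $S$ independent copies of $v(T)$. We obtain configurations $T_1,\dots,T_S$ such that the functions $\chi_i=S^{-1}\sum_s\chi_{T_s,i}$ satisfy
$$
\mathbb E\chi_i(\zeta)\le8\delta^2,\qquad i=1,\dots,m. \tag{3.9}
$$
Write $o_s=o_{T_s}$ and $o=S^{-1}\sum_so_s$.

$2^0$. *A set of averages with large Gaussian width.* Let $\zeta_1',\dots,\zeta_S'$ be independent copies of $\zeta$. Define
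$$
\zeta_s=\rho\zeta+\sqrt{1-\rho^2}\,\zeta_s',\qquad \theta_s^*=\theta_{T_s}(\zeta_s),\qquad z^*=\frac1S\sum_s\theta_s^*,\qquad V=\max_i\frac1S\sum_s(\theta_s^*-o_s)_i^2 .
$$
Since $\mathbb E[\zeta\mid\zeta_s]=\rho\zeta_s$, the first inequality in (3.5) yields
$$
\mathbb E\langle z^*-o,\zeta\rangle=\frac\rho S\sum_s\mathbb E\max_{\theta\in T_s}\langle\theta,\zeta\rangle\ge\frac{c_0\,\varepsilon\sqrt k}\lambda. \tag{3.10}
$$
Also $|\langle z^*-o,\zeta\rangle|\le S^{-1}\sum_s\max_{\theta\in T_s}|\langle\theta-o_s,\zeta\rangle|$. Each maximum is taken over $2^k$ centered Gaussian variables of variance at most $16\varepsilon^2$. Hence
$$
\big(\mathbb E\langle z^*-o,\zeta\rangle^2\big)^{1/2}\le C\varepsilon\sqrt k. \tag{3.11}
$$

We next bound $V$. From (3.9), $0\le\chi_i\le4$ and $\ln(1/\delta)\le\lambda$, we get
$$
\|\chi_i\|_{\mathbb L_{1+1/\lambda}}\le8\delta^{2\lambda/(\lambda+1)}\le8e^2\delta^2 .
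$$
By (3.6), $\mathbb E\max_iP\chi_i(\zeta)\le m^{1/(1+\lambda)}\,8e^2\delta^2\le8e^3\delta^2$. Applying (3.7) conditionally on $\zeta$, we obtain
$$
\mathbb EV\le4\delta^2+2\,\mathbb E\max_iP\chi_i(\zeta)\le C\delta^2 .
$$

Put $\tau=C_3\lambda\delta$. By Markov's inequality, (3.11) and the Cauchy–Schwarz inequality, the event $\{V>\tau^2\}$ contributes at most $c_0\varepsilon\sqrt k/(2\lambda)$ to the expectation in (3.10), if $C_3$ is large enough. Introduce
$$
\mathcal Z=\Big\{\frac1S\sum_s\theta_s:\ \theta_s\in T_s,\ \ \max_i\frac1S\sum_s(\theta_s-o_s)_i^2\le\tau^2\Big\}.
$$
By convexity $\mathcal Z\subset K$. Moreover $o\in\mathcal Z$, and $z^*\in\mathcal Z$ on the event $\{V\le\tau^2\}$. Therefore
$$
\mathbb E\max_{z\in\mathcal Z}\langle z-o,\zeta\rangle\ge\frac{c_0\,\varepsilon\sqrt k}{2\lambda}. \tag{3.12}
$$

$3^0$. *A large separated subset of $\mathcal Z$.* We have $\operatorname{diam}\mathcal Z\le4\varepsilon$ and $\ln|\mathcal Z|\le Sk$. Let $u_0=c_1\varepsilon/(\lambda\sqrt S)$, so that $u_0\ge c\,\varepsilon\delta\lambda^{-3/2}$.

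In Dudley's integral for $\mathcal Z$, the interval $[0,u_0]$ contributes at most $c_1\varepsilon\sqrt k/\lambda$. If $c_1$ is small enough, (3.5) and (3.12) give
$$
\int_{u_0}^{4\varepsilon}\sqrt{\ln M(\mathcal Z,u)}\,du\ge c\,\varepsilon\sqrt k/\lambda .
$$
Since $\ln(4\varepsilon/u_0)\le C\lambda$, there is $u\in[u_0,4\varepsilon]$ such that
$$
H:=\ln M(\mathcal Z,u)\ge c\,\lambda^{-4}k\,(\varepsilon/u)^2. \tag{3.13}
$$

$4^0$. *A small covering of $\mathcal Z$ in the maximum norm.* We use a truncated form of Maurey's empirical method, see Pisier (1981). We claim that for every real $x>0$, the set $\mathcal Z$ is covered by at most $(S2^k)^x$ maximum-norm balls of radius $C\tau\sqrt{\lambda/x}$.

For $x<1$, the ball of radius $\tau$ around $o$ suffices. For $x\ge1$, put $j=\lfloor x\rfloor$ and $\Lambda=\tau\sqrt{j/\lambda}$. Let $z=S^{-1}\sum_s\theta_s$ be as in the definition of $\mathcal Z$. Truncate all coordinates of the vectors $\theta_s-o_s$ to $[-\Lambda,\Lambda]$. Since $(|y|-\Lambda)_+\le y^2/\Lambda$, this changes each coordinate of their average by at most $\tau^2/\Lambda=\tau\sqrt{\lambda/j}$.

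Now draw $j$ of the truncated vectors uniformly with replacement. By (3.8), for some outcome their average is within $C\tau\sqrt{\lambda/j}$ of $z-o$. Each truncated vector is determined by an index $s$ and a point of $T_s$, so at most $(S2^k)^j$ such averages exist. This proves the claim.

$5^0$. *Conclusion.* We have $\ln(S2^k)\le4k\lambda$. Take $x=H/(8k\lambda)$ in $4^0$, so that there are at most $e^{H/2}$ balls. One of them contains a $u$-separated set $T\subset\mathcal Z$ with $|T|\ge e^{H/2}>1$. This set satisfies
$$
\operatorname{diam}_\infty(T)^2\le C\tau^2\lambda/x\le C\lambda^4\delta^2k/H .
$$
In view of (3.13),
$$
D_K(u)\ge\frac{cH^2}{\lambda^4\delta^2k}\ge c\,\lambda^{-12}(\varepsilon/u)^4\,k\,\delta^{-2}.
$$
∎

#### 3.1.3. Proof of Proposition 2

$1^0$. *Reduction to a Bayesian problem.* The set of parameters $G$ is weakly compact. The mean $\theta$ is continuous in $G$, and the law of the data is continuous in $G$ for the total variation distance. Estimators may be taken with values in $K$, and their risk functions are then equicontinuous. By the minimax theorem applied on finite nets, it suffices to bound the Bayes risk for every finitely supported prior. Fix such a prior.

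Let $\mathcal F_t$ be generated by the first $t$ observations. A *label at time $t$* is a finitely valued measurable function $J$ of $G$ and these observations. For $s\ge t$ put
$$
o_s=\mathbb E[\theta\mid\mathcal F_s],\qquad u_s=\mathbb E[\theta\mid J,\mathcal F_s].
$$
Both vectors lie in $K$. We call the conditional Shannon entropy $h=H(J\mid\mathcal F_t)$ the *entropy* of the label, and $\mathbb E\|\theta-u_t\|^2$ its *error*.

$2^0$. *At some time the two conditional means are close.* Let $i\ge1$. Given $\mathcal F_s$ and $I_{s+1}=i$, the variable $Y_{s+1}$ is the sum of a $[-1,1]$-valued variable with mean $o_{s,i}$ and an independent standard normal variable. By Hoeffding's lemma, the logarithm of its moment generating function at $x$ is at most $xo_{s,i}+x^2$.

If we condition on $J$ as well, the mean becomes $u_{s,i}$. By the variational formula for the Kullback–Leibler divergence, the divergence of the second conditional law from the first is at least
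$$
\sup_x\{x(u_{s,i}-o_{s,i})-x^2\}=(u_{s,i}-o_{s,i})^2/4 .
$$
Since $I_{s+1}$ is independent of $(J,\mathcal F_s)$, we obtain
$$
H(J\mid\mathcal F_s)-H(J\mid\mathcal F_{s+1})\ge\tfrac14\,\mathbb E\|u_s-o_s\|_w^2 .
$$
As in the chain-rule argument of Yang and Barron (1999), we sum these inequalities over time. It follows that there is a non-random $s\in[t,t+N)$ with
$$
N\,\mathbb E\|u_s-o_s\|_w^2\le4h. \tag{3.14}
$$

$3^0$. *Shortening the label.* For this $s$, let $j\ge1$ be the smallest integer with $u_s\in E(o_s,j)$. By (3.14), $\mathbb Ej\le1+h/4$. Let $\iota\le e^{j-1}$ be the index of a set containing $u_s$ in a covering of $E(o_s,j)$ given by the hypothesis. Define $J'=(j,\iota)$.

This choice can be made measurably. Given the data, $u_s$ takes finitely many values, indexed by $J$. Among the finitely many maps $J\mapsto\iota\le e^{j-1}$, take the first for which the values of $u_s$ sharing a pair $(j,\iota)$ form a set of diameter at most $4\varepsilon$.

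Thus $J'$ is a label at time $s$. Since $\sum_je^{j-1}e^{-2j}<1$, Gibbs' inequality gives
$$
H(J'\mid\mathcal F_s)\le2\,\mathbb Ej\le2+h/2. \tag{3.15}
$$
The vector $u'=\mathbb E[\theta\mid J',\mathcal F_s]=\mathbb E[u_s\mid J',\mathcal F_s]$ is an average over a set that contains $u_s$ and has diameter at most $4\varepsilon$. By orthogonality,
$$
\mathbb E\|\theta-u'\|^2=\mathbb E\|\theta-u_s\|^2+\mathbb E\|u_s-u'\|^2\le\mathbb E\|\theta-u_t\|^2+16\varepsilon^2. \tag{3.16}
$$

$4^0$. *Iteration.* Divide $[-1,1]^m$ into at most $\varepsilon^{-m}$ cubes of side at most $4\varepsilon$. The cube containing $\theta$ is a label at time $0$, with entropy at most $m\lambda$ and error at most $16\varepsilon^2$.

Apply steps $2^0$ and $3^0$ a total of $R=\lceil\log_2(m\lambda)\rceil\le3\lambda$ times. By (3.15) and (3.16), we reach a label at a time not exceeding $RN$, with entropy at most $5$ and error at most $16(R+1)\varepsilon^2$. One more application of (3.14) gives $s\le(R+1)N\le n$ with $N\,\mathbb E\|u_s-o_s\|_w^2\le20$.

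The set $E(o_s,1)$ contains $o_s$ and has diameter at most $4\varepsilon$. Considering the segment from $o_s$ to $u_s$, we get
$$
\|u_s-o_s\|^2\le16\varepsilon^2\max\{1,\,N\|u_s-o_s\|_w^2/16\}.
$$
Hence the estimator $o_s$ satisfies
$$
\mathbb E\|\theta-o_s\|^2=\mathbb E\|\theta-u_s\|^2+\mathbb E\|u_s-o_s\|^2\le16(R+4)\varepsilon^2\le80\lambda\varepsilon^2 .
$$
∎

### 3.2. Proof of Theorem 2

Put $\gamma=1/\alpha$ and $\gamma'=1/\psi(\alpha)$. The definition of $\psi$ is equivalent to
$$
\gamma'=\min\{\max(\gamma,2\gamma-4),\ \gamma+2\}.
$$
By hypothesis, for every $u\in(0,1]$ there is an integer $n=O(u^{-\gamma})$ with $\phi_n^{\rm seq}(\mathbb F)<u/4$. Theorem 1(i) then gives $D(u)\le3n\le Au^{-\gamma}$ for some constant $A$.

The function $u\mapsto(u/r)^4u^{-\gamma}$ attains its maximum over $[r^2,r]$ at an endpoint. Therefore
$$
\Phi(r)\le A\min\{\max(r^{-\gamma},r^{4-2\gamma}),\ r^{-\gamma-2}\}=Ar^{-\gamma'}.
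$$
For large $n$, Theorem 1(ii) applies with some $r\in\mathcal R$ of order $(n^{-1}\ln^{17}n)^{1/\gamma'}$. It yields
$$
\phi_n(\mathbb F,\nu)=O\big(n^{-1/\gamma'}(\ln n)^{3/2+17/\gamma'}\big).
$$
Since $\gamma'\ge2$, the power of the logarithm is at most $10$. ∎

### 3.3. Proof of Theorem 3

In this section constants depend on $d,p,\beta$ only. It suffices to consider large $n$.

The sequential procedure refines a dyadic partition, as in Birman and Solomyak (1967), and samples more densely where it refines, as in Castro, Willett and Nowak (2005). This amounts to a local choice of an anisotropic bandwidth. We bound its global risk through the measure of the set where the local bias exceeds a given level. For that technique see Kerkyacharian, Lepski and Picard (2001) and Lepski and Willer (2017).

#### 3.3.1. Preliminaries

A *strip of width $h$* is a set $I\times[0,1)^{d-1}$, where $I$ is a dyadic interval of length $h$. We divide it into *cells* $I\times J$, where $J$ is a cube of side $h'=1/\lceil h^{-1/\beta}\rceil$. The number $M_h$ of cells in a strip satisfies $h^{-q}\le M_h\le Ch^{-q}$.

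Let $f\in\mathbb W$, let $g$ be as in Definition 1, and write $g(I)=\int_Ig$. There is $x_*\in I$ with $g(x_*)\le g(I)/h$. Joining two points of a cell through the section $x=x_*$, we see that
$$
\text{the oscillation of $f$ on each cell of the strip is at most }3g(I). \tag{3.17}
$$
By Hölder's inequality, for the dyadic intervals of length $h$,
$$
g(I)\le h^{1-1/p},\qquad\sum_Ig(I)^p\le h^{p-1},\qquad\sum_Ig(I)^2\le1. \tag{3.18}
$$

Fix a small $\varepsilon$ that is a power of two, and put
$$
\lambda=\ln(1/\varepsilon),\qquad t_h=(\varepsilon^2h^{-p})^{1/(2-p)}.
$$
Then $t_\varepsilon=\varepsilon$ and $t_h/h^{1-1/p}=(\varepsilon^2h^{-\varkappa})^{1/(2-p)}$. Let $h_*$ be the largest dyadic width with $t_h\ge3h^{1-1/p}$. Since $1\le\varkappa<2$,
$$
h_*<\varepsilon,\qquad h_*\asymp\varepsilon^{2/\varkappa},\qquad t_{h_*}^2\asymp h_*^{\varkappa-1}.
$$
Only widths $h\in[h_*,\varepsilon]$ are used in the upper bounds. There are at most $C\lambda$ of them, and each satisfies $\varepsilon\le t_h\le C$.

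Call a strip *heavy* if $3g(I)>t_h$. By (3.18), no strip of width $h_*$ is heavy, and the number of heavy strips of width $h$ is at most
$$
3^ph^{p-1}t_h^{-p}=3^p\varepsilon^2/(ht_h^2).
$$
Call a strip *relevant* if it has width $\varepsilon$ or is half of a heavy strip. Since $t_{2h}\asymp t_h$, the number $V_h$ of relevant strips of width $h$ satisfies
$$
V_h\le C\varepsilon^2/(ht_h^2). \tag{3.19}
$$
The expressions $\varepsilon^2h^{-1-q}t_h^{-4}$ and $\varepsilon^2h^{-1-q}t_h^{-2}$ are monotone in $h$. Evaluating them at $h=\varepsilon$ and $h=h_*$, we obtain
$$
V_hM_ht_h^{-2}\le C\varepsilon^{-a},\qquad V_hM_h\le C\varepsilon^{2-b}. \tag{3.20}
$$

#### 3.3.2. Proof of the theorem

$1^0$. *The sequential procedure.* Start with all strips of width $\varepsilon$. To process a strip of width $h$, draw two independent uniform points $Z_B,Z_B'$ in each of its cells $B$. Make $\lceil C_0\lambda t_h^{-2}\rceil$ observations at each point, and denote their averages by $\bar Y_B,\bar Y_B'$.

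- If $h>h_*$ and $|\bar Y_B-\bar Y_B'|>2t_h$ for some $B$, split the strip and process its two halves.
- Otherwise accept the strip. On each of its cells, set $\hat f$ equal to $\bar Y_B$ truncated to $[-1,1]$.

If more than $n$ observations are required, stop and put $\hat f=0$.

$2^0$. *The number of observations.* We may imagine that the points and the noise are drawn in advance for all strips. There are at most $C\varepsilon^{-2(1+q)}$ averages. Let $\Omega$ be the event that each of them differs from the corresponding value of $f$ by at most $t_h/2$. For large $C_0$, the Gaussian tail bound gives $\mathbb P_f(\Omega)\ge1-\varepsilon^2$.

On $\Omega$, a strip is split only if $f$ oscillates by more than $t_h$ on one of its cells. Such a strip is heavy by (3.17), so only relevant strips are processed. By (3.20), the procedure then uses at most $C\lambda^2\varepsilon^{-a}$ observations. Choose $\varepsilon\asymp(n^{-1}\ln^2n)^{1/a}$ so that this number does not exceed $n$.

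$3^0$. *The risk of the procedure.* Fix a strip of width $h$. Let $\pi_B$ be the proportion of the cell $B$ on which $|f-f(Z_B)|>3t_h$, and let $\pi=\sum_B\pi_B$. If $\Omega$ holds and the strip is accepted, then by (3.17) the integral of $(\hat f-f)^2$ over the strip is at most
$$
Cht_h^2+C\,(h/M_h)\,g(I)^2\,\pi. \tag{3.21}
$$
By (3.19), the first terms sum over the accepted strips to at most $C\lambda\varepsilon^2$.

If $h=h_*$, then $\pi=0$. If $h>h_*$, acceptance on $\Omega$ implies $|f(Z_B')-f(Z_B)|\le3t_h$ for all $B$. Given the points $Z_B$, the latter event has probability $\prod_B(1-\pi_B)\le e^{-\pi}$. Since $\pi e^{-\pi}\le1$, the expected contribution of the second term of (3.21) is at most $Ch^{1+q}g(I)^2$. By (3.18) and $q\ge1$, these contributions sum over all strips to at most $C\varepsilon^{1+q}\le C\varepsilon^2$.

The complement of $\Omega$ contributes at most $4\varepsilon^2$. Thus $\mathbb E_f\|\hat f-f\|^2\le C\lambda\varepsilon^2$. Since $a\ge4$, this proves the upper bound for $\phi_n^{\rm seq}(\mathbb W)$.

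$4^0$. *The uniform design.* Now take $\varepsilon\asymp n^{-1/b}$. Given $f$, start with the strips of width $\varepsilon$ and keep splitting the heavy ones. On each cell of the resulting partition, replace $f$ by one of its values rounded to a multiple of $\varepsilon$. By (3.17) and (3.19), the $\mathbb L_2$-error is at most $C\varepsilon\sqrt\lambda$.

By (3.20), the construction involves at most $C\lambda\varepsilon^{2-b}$ strips and cells. The approximant is specified by one bit for each strip and one of at most $3/\varepsilon$ values for each cell. So $\mathbb W$ has a $C\varepsilon\sqrt\lambda$-net of cardinality at most $\exp(C\lambda^2\varepsilon^{2-b})$.

If a class bounded by one has a $u$-net in $\mathbb L_2(\mu)$ of cardinality at most $e^H$, then its squared minimax risk under the i.i.d. design $\mu$ is at most $C(u^2+H/n)$, see Yang and Barron (1999). Therefore $\phi_n(\mathbb W,\mu)\le Cn^{-1/b}\ln n$.

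$5^0$. *Lower bounds.* Take a union of strips of width $h$, of total width $\omega\in[h,1]$. It contains $\omega M_h/h$ cells. For each such cell $B=I\times J$, put
$$
\varphi_B(x,y)=\min\{\operatorname{dist}(x,\partial I)/h,\ \operatorname{dist}(y,\partial J)/h'\}\,1_B(x,y).
$$
Then $0\le\varphi_B\le1/2$ and $\|\varphi_B\|^2\ge c\mu(B)$. For signs $\sigma_B=\pm1$, set
$$
f_\sigma=v\sum_B\sigma_B\varphi_B,\qquad v=\tfrac12h\,\omega^{-1/p}.
$$
This function is $(v/h)$-Lipschitz in $x$, and
$$
|f_\sigma(x,y)-f_\sigma(x,y')|\le v\min\{1,|y-y'|/h'\}\le(2v/h)|y-y'|^\beta .
$$
Hence $f_\sigma\in\mathbb W$, with $g=2v/h$ on the chosen intervals and $g=0$ elsewhere.

Let $N_B$ be the number of design points in $B$. Changing the sign $\sigma_B$ produces a Kullback–Leibler divergence of at most $v^2\mathbb E_{f_\sigma}N_B/2$. Let $\bar n$ be the average over $\sigma$ of $\sum_B\mathbb E_{f_\sigma}N_B$. Assouad's lemma and the inequalities of Pinsker and Jensen give, for every design and estimator,
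$$
\max_\sigma\mathbb E_{f_\sigma}\|\hat f-f_\sigma\|^2\ge c\,v^2\omega\Big[1-\frac v2\Big(\frac{\bar nh}{\omega M_h}\Big)^{1/2}\Big]. \tag{3.22}
$$
We apply (3.22) in three ways.

- For any design, take $\omega=1$ and use $\bar n\le n$. The risk is at least $ch$ when $n\le h^{-3-q}$.
- For any design, take $\omega=h$ and use $\bar n\le n$. Here $v^2=h^{\varkappa-1}/4$, so the risk is at least $ch^{\varkappa/2}$ when $n\le h^{1-q-\varkappa}$.
- For a non-sequential design, the law of the design points does not depend on $f$. Take $\omega=h$ and choose a strip for which $\bar n\le nh$. The risk is at least $ch^{\varkappa/2}$ when $n\le h^{-q-\varkappa}$.

In each case choose the largest admissible dyadic $h$. The first two bounds give $\phi_n^{\rm seq}(\mathbb W)\ge cn^{-1/a}$. The first and third give $\phi_n^{\rm ns}(\mathbb W)\ge cn^{-1/b}$. ∎
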